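\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\eb}{\overline{\mathsf{e}}}
\newcommand{\Ss}{\mathsf{S}}
\newcommand{\ls}{\mathfrak{ls}}
\newcommand{\To}{\longrightarrow}
\newcommand{\sha}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\cyc}{\sum_{\Z/5\Z}}

\begin{document}
\title[Exceptional elements in depth four]{Exceptional elements in depth four:\\ a short proof of Brown's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown attached to the even period polynomial of a cusp form for $\SL_2(\Z)$ an explicit solution of the linearized double shuffle equations in depth four. We give a short proof of his theorem. His element is a cyclic sum over a pentagon. Whether the variables are placed on the vertices or on the edges, the summand can be chosen to have the symmetries of the bracket $[[a,b],[c,d]]$. The stuffle and shuffle equations then follow from one elementary lemma.
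\end{abstract}
\maketitle

\section{Introduction}

We first recall why cusp forms are expected to appear in depth four.

\subsection{Multiple zeta values and cusp forms}
The numbers
$$\zeta(n_1,\ldots,n_r)=\sum_{0<k_1<\cdots<k_r} k_1^{-n_1}\cdots k_r^{-n_r}\qquad (n_i\geq 1,\ n_r\geq 2)$$
can be multiplied in two ways, as series (stuffle) or as iterated integrals (shuffle). On discarding products and terms of depth less than $r$, the two rules become linear functional equations for a polynomial in $r$ variables \cite{IKZ}. Their solutions form the depth $r$ component $\ls_r$ of the linearized double shuffle Lie algebra.

A conjecture of Broadhurst and Kreimer \cite{BK}, as interpreted by Brown \cite{Br}, predicts that this Lie algebra has generators in depths one and four only, and that those of depth four are counted by cusp forms for $\SL_2(\Z)$. Brown constructed candidates for the latter, which he called exceptional elements.

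\subsection{Results}
Let $\Ss_{2n}$ be the space of even cuspidal period polynomials of weight $2n$ (see \S\ref{sectperiod}). For $f\in\Ss_{2n}$, put
$$f_1(x,y)=\frac{f(x,y)}{xy}\ ,\qquad f_0(x,y)=\frac{f(x,y)}{xy(x-y)}\ .$$
The exceptional element attached to $f$ is
\begin{equation}\label{defe}
\e_f=\cyc\Big(f_1(y_4-y_3,\,y_2-y_1)+(y_0-y_1)\,f_0(y_2-y_3,\,y_4-y_3)\Big)\ .
\end{equation}
Here and below, $\cyc$ is the sum over the five shifts of all indices modulo $5$. We write $\eb_f(x_1,\ldots,x_4)=\e_f(0,x_1,\ldots,x_4)$.

\begin{thm}[Brown \cite{Br}]\label{mainthm}
For every $f\in \Ss_{2n}$, the polynomial $\eb_f$ solves the linearized double shuffle equations. The resulting linear map $\Ss_{2n}\To\ls_4$ is injective.
\end{thm}

Our purpose is to give a simpler proof. Call a polynomial in $z_0,\ldots,z_4$ \emph{skew} if it has the sign symmetries of the bracket $[[z_1,z_2],[z_3,z_4]]$. The cyclic sum of a skew polynomial vanishes on shuffles (lemma \ref{keylemma}). We show that $\e_f$ is such a sum in two ways: in the variables $y_i$, which gives the stuffle equations, and in the variables $u_i=y_i-y_{i-1}$, which gives the shuffle equations. The second expression is
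$$\e_f=\cyc u_0\,\big(h(u_1,u_3)-h(u_1,u_4)-h(u_2,u_3)+h(u_2,u_4)\big)\ ,\qquad h=\frac{f}{xy(x+y)}\ .$$

\subsubsection{Discussion}
The only earlier proof known to us is the original one (\cite{Br}, \S8). For the stuffle equations, it sorts the ten terms of $\eb_f$ into four groups and places each in the image of a Dynkin-type operator, using a criterion from \cite{Anatomy}. For the shuffle equations, it regroups the terms and appeals to a direct verification, which involves a hundred terms and is not written out. The argument below needs neither the operator nor the expansion. It treats both families of equations by the same lemma, and every calculation is displayed.

\subsection{Contents of the paper}
Definitions are collected in \S\ref{sectreminders}. We prove the lemma in \S\ref{sectcyclic} and the theorem in \S\ref{sectexcep}. No result from the literature is used.

\subsubsection{Related work}
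Formula \eqref{defe} is Brown's, as is the specialization used for injectivity in \S\ref{sectinj}. The dihedral symmetry of the equations appears in work of Goncharov \cite{Go}, Ecalle \cite{Ec} and Brown \cite{Br}.

We do not claim the principle behind lemma \ref{keylemma}. It is the five-leaf case of the correspondence between trivalent trees and cyclic Lie words, which goes back to Drinfeld (\cite{Dr}, \S6) and Kontsevich \cite{Ko}, and which Naef and Willwacher \cite{NW} use in their computations on the Broadhurst-Kreimer conjecture. In gauge theory the conclusion of the lemma is known as the Kleiss-Kuijf relations \cite{KK}. The intermediate equation \eqref{decoupling} is called photon decoupling there, and circ-neutrality in \cite{FKRS}. What appears to be new is the pair of expressions \eqref{edge} and \eqref{vertex}, which bring $\e_f$ within reach of this principle.

Ecalle \cite{Ec} and Brown \cite{BrZeta} have also obtained depth four solutions from period polynomials by lifting the depth one solutions to higher depths. Those constructions do not yield formula \eqref{defe}.

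\section{Reminders on double shuffle equations and period polynomials}\label{sectreminders}

\subsection{The equations in depth four}
For a polynomial $F$ in indexed variables $z_i$, we abbreviate $F(z_i,z_j,\ldots)$ to $F(ij\ldots)$, and extend this notation linearly to sums of words. Following Ecalle, we say that $F(z_1,\ldots,z_4)$ is \emph{alternal} if
\begin{equation}\label{alternal}
F(1\sha 234)=0\qquad\hbox{and}\qquad F(12\sha 34)=0\ ,
\end{equation}
where $v\sha w$ is the sum of all interleavings of the words $v$ and $w$. Since these are polynomial identities, we are free to rename the variables in them.

\begin{defn}\label{defls}
A polynomial $P\in\Q[x_1,\ldots,x_4]$ lies in $\ls_4$ if $P$ is alternal (the \emph{linearized stuffle equations}) and
$$P^{\sharp}(u_1,u_2,u_3,u_4)=P(u_1,\,u_1+u_2,\,u_1+u_2+u_3,\,u_1+u_2+u_3+u_4)$$
is alternal (the \emph{linearized shuffle equations}).
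\end{defn}

These are the equations of (\cite{IKZ}, \S8) and (\cite{Br}, \S8.1). The translation into non-commutative words is recalled in remark \ref{remwords}.

\subsection{Period polynomials}\label{sectperiod}
\begin{defn}
The space $\Ss_{2n}$ consists of the homogeneous $f\in\Q[x,y]$ of degree $2n-2$ which are antisymmetric, even in each variable, and satisfy $f(x,0)=0$ and
$$f(x,y)+f(x-y,x)+f(-y,x-y)=0\ .$$
\end{defn}

Taking $(x,y)=(p,-q)$ and using evenness, the last equation becomes
\begin{equation}\label{threeterm}
f(p,q)+f(q,r)+f(r,p)=0\qquad\hbox{whenever } p+q+r=0\ .
\end{equation}
The other conditions force $f$ to be divisible by $x^2y^2(x-y)(x+y)$. Hence $f_0$, $f_1$ and $h=f/(xy(x+y))$ are polynomials divisible by $xy$. The polynomial $f_0$ is symmetric, $f_1$ and $h$ are antisymmetric, $f_1$ is odd in each variable, and
\begin{equation}\label{fh}
f_1(x,y)=(x+y)\,h(x,y)\ ,\qquad f_0(-x,y)=h(x,y)\ .
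\end{equation}

\section{Cyclic sums of skew polynomials}\label{sectcyclic}

\begin{defn}
A polynomial $K(z_0,\ldots,z_4)$ is \emph{skew} if
$$K(02134)=K(01243)=K(03412)=-K(01234)\ .$$
\end{defn}

\begin{lem}\label{keylemma}
If $K$ is skew, then its cyclic sum
$$E=K(01234)+K(12340)+K(23401)+K(34012)+K(40123)$$
is alternal in $z_1,\ldots,z_4$, the variable $z_0$ being held fixed.
\end{lem}

\begin{proof}
Let $c$ be the substitution $z_1\mapsto z_2\mapsto z_3\mapsto z_4\mapsto z_1$. Since $K$ is skew, we have $c^2K=-K$ and
\begin{align*}
c\,K(12340)&=K(23410)=-K(23401)\ ,\\
c\,K(34012)&=K(41023)=-K(40123)\ .
\end{align*}
Therefore $E=K+(1-c)\big(K(12340)+K(34012)\big)$. Both summands are killed by $1+c+c^2+c^3=(1+c)(1+c^2)$, and so
\begin{equation}\label{decoupling}
E(01234)+E(02341)+E(03412)+E(04123)=0\ .
\end{equation}
As $E$ is cyclically invariant, we may rotate the letter $4$ to the front of each word:
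$$E(40123)+E(41023)+E(41203)+E(41230)=0\ .$$
Adding $1$ to every index modulo $5$ gives the first equation of \eqref{alternal}.

Composing the three symmetries of $K$ gives $K(04321)=-K(01234)$. On taking cyclic sums we get $E(01234)+E(04321)=0$. The second equation of \eqref{alternal} now follows from the first, because of the identity of words
$$21\sha 34\ =\ 1\sha 234\ +\ 4\sha 321\ -\ (1234+4321)\ ,$$
in which both sides equal $2134+2314+2341+3214+3241+3421$.
\end{proof}

\section{Exceptional elements as cyclic sums}\label{sectexcep}

We now prove theorem \ref{mainthm}. Think of $y_0,\ldots,y_4$ as the vertices of a pentagon, and of $u_i=y_i-y_{i-1}$, for $i\in\Z/5\Z$, as its edges. Then $u_0+\cdots+u_4=0$, and shifting the indices of the $y_i$ shifts those of the $u_i$. A cyclic sum is unchanged if we shift the indices in any one term of its summand.

\subsection{Edges and the shuffle equations}
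Write $h_{ij}=h(u_i,u_j)=-h_{ji}$. By \eqref{defe} and \eqref{fh},
\begin{equation}\label{einu}
\e_f=\cyc\big(f_1(u_4,u_2)-u_1h_{34}\big)=\cyc\big((u_0+u_1+u_3)\,h_{24}-u_1h_{34}\big)\ .
\end{equation}
Shift each of the four terms on the right so that its linear factor becomes $u_0$. They turn into $u_0h_{24}$, $u_0h_{13}$, $u_0h_{41}$ and $-u_0h_{23}$, whence
\begin{equation}\label{edge}
\e_f=\cyc u_0\,\big(h_{13}-h_{14}-h_{23}+h_{24}\big)\ .
\end{equation}
Viewed as a polynomial in five independent variables $u_0,\ldots,u_4$, this summand is skew, since $h$ is antisymmetric. By lemma \ref{keylemma}, its cyclic sum is alternal in $u_1,\ldots,u_4$. It remains so when $u_0$ is replaced by $-(u_1+\cdots+u_4)$, which is symmetric in these variables. The result of this replacement is $\eb_f^{\,\sharp}$, so the shuffle equations hold.

\subsection{Vertices and the stuffle equations}
Put $\varphi(ijk)=f_0(y_i-y_j,\,y_k-y_j)$. It equals $f(p,q)/(pqr)$, where $(p,q,r)=(y_i-y_j,\,y_j-y_k,\,y_k-y_i)$. The symmetry of $f_0$ and equation \eqref{threeterm} therefore give
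$$\varphi(ijk)=\varphi(kji)\ ,\qquad \varphi(ijk)+\varphi(jki)+\varphi(kij)=0\ .$$
Let $\psi(ijk)=\frac13\big(\varphi(ijk)-\varphi(ikj)\big)$, which is antisymmetric in $j,k$. Then
$$\psi(234)-\psi(423)=\tfrac13\big(2\varphi(234)-\varphi(342)-\varphi(423)\big)=\varphi(234)\ .$$
The second term of \eqref{defe} is thus $(y_0-y_1)\psi(234)-(y_0-y_1)\psi(423)$. Shifting these two pieces by $3$ and by $1$ respectively, we obtain
\begin{equation}\label{vertex}
\e_f=\cyc\Big(f_1(y_4-y_3,\,y_2-y_1)+(y_3-y_4)\,\psi(012)-(y_1-y_2)\,\psi(034)\Big)\ .
\end{equation}
The first term is skew because $f_1$ is antisymmetric and odd in each variable. The other two together are skew by the antisymmetry of $\psi$. By lemma \ref{keylemma}, $\e_f$ is alternal in $y_1,\ldots,y_4$. Setting $y_0=0$ gives the stuffle equations.

\subsection{Injectivity}\label{sectinj}
At the point $(y_0,\ldots,y_4)=(0,x,y,0,0)$ we have $u_0=u_4=0$. Since $f_1$ and $h$ are divisible by both of their arguments, every term of the first sum in \eqref{einu} which involves $u_0$ or $u_4$ vanishes. The only term left is $f_1(u_3,u_1)=f_1(-y,x)=f_1(x,y)$. Hence
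$$f(x,y)=xy\;\eb_f(x,y,0,0)\ ,$$
and the linear map $f\mapsto\eb_f$ is injective. This completes the proof of theorem \ref{mainthm}. \qed

\subsection{Complements}

\begin{example}
The space $\Ss_{12}$ is spanned by $f=x^2y^2(x^2-y^2)^3$. The exceptional element of weight twelve is therefore given by \eqref{edge} with $h=xy(x-y)^3(x+y)^2$.
\end{example}

\begin{rem}\label{remwords}
In (\cite{Br}, \S5), elements of $\ls_4$ are also presented as primitive elements $\xi\in\Q\langle e_0,e_1\rangle$ of degree four in $e_1$ such that $\alpha(\xi)\in\Q\langle \mathsf{y}_1,\mathsf{y}_2,\ldots\rangle$ is primitive. Here all letters are primitive, and $\alpha$ kills words which start with $e_0$ and replaces each block $e_1e_0^{m}$ by $\mathsf{y}_{m+1}$ in the others. For completeness, we recall the standard passage from definition \ref{defls} to this form.

Given primitive elements $t_0,t_1,\ldots$, let $F[t]$ be obtained from $F(z_1,\ldots,z_4)$ by replacing each monomial $z_1^{m_1}\cdots z_4^{m_4}$ with $t_{m_1}\cdots t_{m_4}$. When the reduced coproduct of $F[t]$ is expanded, its coefficients are those of $F(1\sha 234)$, $F(12\sha34)$ and $F(123\sha4)$. So $F[t]$ is primitive if $F$ is alternal.

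Now let $P$ satisfy definition \ref{defls}. Set $\ell_0=e_1$, $\ell_{m+1}=[\ell_m,e_0]$ and $\xi=P^{\sharp}[\ell]$, which is primitive. If we encode the word $e_0^{a_0}e_1\cdots e_1e_0^{a_4}$ by $y_0^{a_0}\cdots y_4^{a_4}$, then $\ell_{m_1}\cdots\ell_{m_4}$ is encoded by $u_1^{m_1}\cdots u_4^{m_4}$, and $\xi$ by $P(y_1-y_0,\ldots,y_4-y_0)$. Putting $y_0=0$ shows that $\alpha(\xi)=P[t]$ with $t_m=\mathsf{y}_{m+1}$. This is also primitive, and it determines $P$. For $P=\eb_f$, the element $\xi$ is the one encoded by $\e_f$, and it has weight $2n$.
\end{rem}

\end{document}
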